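# The Hardy constant of an arbitrary open set to second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cinti and Prinari proved that, for $sp>N$, the fractional Hardy constant of every open set $\Omega\subsetneq\mathbb R^N$ is at least that of the punctured space. We show that the difference of the two constants is comparable to $(1+M)^{-2}$ and equals $\pi^2\kappa M^{-2}+O(M^{-3})$, uniformly in $\Omega$. Here $M$ is the supremum of the moduli of annuli in $\Omega$ centred outside $\Omega$, and $\kappa$ is explicit. This identifies all equality cases. We also prove a pointwise remainder with sharp coefficient in every open set. Both results hold for the classical gradient inequality too.

## 1. Known and new results

Let $\emptyset\ne\Omega\subsetneq\mathbb R^N$ be open, $F=\mathbb R^N\setminus\Omega$, $d(x)=\operatorname{dist}(x,F)$ and $1<p<\infty$. We treat two settings.

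* **(Frac)** $N\ge1$, $0<s<1$, $\sigma=sp>N$, and $\displaystyle\mathcal E[u]=\iint_{\mathbb R^N\times\mathbb R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+\sigma}}\,dx\,dy$.
* **(Loc)** $N\ge2$, $\sigma>N$, and $\displaystyle\mathcal E[u]=\int_\Omega|\nabla u|^pd^{p-\sigma}dx$. The unweighted case is $\sigma=p$.

Put
$$\alpha=\frac{\sigma-N}p,\qquad H(\Omega)=\inf_{0\ne u\in C_c^\infty(\Omega)}\frac{\mathcal E[u]}{\int_\Omega|u|^pd^{-\sigma}dx}.$$
In (Frac), let $\Phi(r)=\int_{\mathbb S^{N-1}}|e_1-ry|^{-N-\sigma}d\mathcal H^{N-1}(y)$ and
$$H_0=2\int_0^1(1-r^\alpha)^pr^{N-1}\Phi(r)\,dr,\qquad \kappa=\frac{4(p-1)}p\int_0^1(1-r^\alpha)^{p-2}r^{N+\alpha-1}(\log r)^2\Phi(r)\,dr .$$
In (Loc), let $H_0=\alpha^p$ and $\kappa=\frac{2(p-1)}p\alpha^{p-2}$.

### Previous results

One has $H(\mathbb R^N\setminus\{0\})=H_0$; in (Frac) this is due to Frank and Seiringer [FS]. The best lower bound known to me for general open sets is
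$$H(\Omega)\ge H_0. \tag{1.1}$$
It was proved by Cinti and Prinari [CP] in (Frac) and by Avkhadiev [A1] in (Loc).

In (Loc), Avkhadiev [A2] described a family of extremal domains, and sharp remainders of the form $\log^{-2}(D/d)$ are classical when $d$ is bounded [BFT, P]. In the critical local case $\sigma=p=N$, the inequality $H(\Omega)>0$ is characterized by uniform perfectness [KS], with two-sided estimates in the plane [A1].

Fractional remainders and stability estimates are known for a point singularity or a half-space [FS, DK, BGS, S]. They do not improve (1.1) for general sets.

### New results

Define the maximal modulus
$$M(\Omega)=\sup\Big\{\log\frac Rr:\ a\in F,\ 0<r<R,\ \{r<|x-a|<R\}\subset\Omega\Big\}\in[0,\infty],$$
with $\sup\emptyset=0$. Thus $M(\Omega)<\infty$ means that $F$ is unbounded and uniformly perfect.

**Theorem 1.** In either setting there are $K,C>0$, depending only on $N,p,\sigma$, such that for every $\Omega$, with $M=M(\Omega)$,
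$$\frac{\pi^2\kappa}{(M+K)^2}\ \le\ H(\Omega)-H_0\ \le\ \frac{\pi^2\kappa}{(M+K)^2}+\frac C{(M+K)^3}.$$
In particular, equality holds in (1.1) if and only if $M(\Omega)=\infty$.

For example, (1.1) is an equality if $F$ is compact or has an isolated point. It is strict for every bounded Lipschitz domain. It has a uniform gap over all sets whose complement has no bounded component, since these have $M=0$.

The second result uses the function of Beardon and Pommerenke [BP]:
$$\beta(x)=\inf\Big\{\Big|\log\frac{|b-a|}{d(x)}\Big|:\ a,b\in F,\ b\ne a,\ |x-a|=d(x)\Big\}.$$

**Theorem 2.** In either setting there is $K=K(N,p,\sigma)$ such that, for every $\Omega$ and every $u\in C_c^\infty(\Omega)$,
$$\mathcal E[u]\ge\int_\Omega\Big(H_0+\frac{\kappa}{4(K+\beta(x))^2}\Big)\frac{|u|^p}{d^\sigma}\,dx .$$
The statement is false, for every $K$, if $\kappa/4$ is replaced by a larger number.

If $r_\Omega=\sup d<\infty$, each $a\in F$ has a point $b\in F$ with $r_\Omega\le|b-a|\le3r_\Omega$. Hence $\beta\le\log(3r_\Omega/d)$, and Theorem 2 contains a logarithmic remainder for all sets of finite inradius.

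To my knowledge both theorems are new in both settings. I do not claim novelty for the implication $M=\infty\Rightarrow H=H_0$ in (Loc). The restriction $N\ge2$ in (Loc) is necessary, because the half-line has $M=0$ and $H=H_0$.

**Method.** As in [CP], we compare $d$ with the distance to one point, and we use the two-point Picone inequality from [FS]. We let the exponent of $d$ vary slowly along the long annular necks of $\Omega$, a nonlocal analogue of the vector field method of [BFT]. The nonnegative term discarded in the one-point comparison then pays for the errors at the ends of the necks.

Constants $c,C$ and $O(\cdot)$ depend only on $N,p,\sigma$, unless a subscript shows further dependence. We write $J(t)=|t|^{p-2}t$. If $F$ is a single point, then $M=\beta=\infty$ and the lower bounds reduce to (1.1). In Sections 2–6 we therefore assume that $F$ has at least two points.

## 2. Necks

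For a nonempty compact $E\subset F$ put $r_E=\operatorname{diam}E$ and $R_E=\operatorname{dist}(E,F\setminus E)\in[0,\infty]$. Call $E$ a *cluster* if $3r_E<R_E$. Its interval and its *neck* are
$$I_E=(t_-,t_+)=\big(\log r_E,\ \log(R_E/3)\big),\qquad \mathcal N_E=\{x:\ \log\operatorname{dist}(x,E)\in I_E\}.$$
At least one endpoint of $I_E$ is finite. Annuli centred at a point of $E$ show that $|I_E|\le M$.

Let $x\in\mathcal N_E$ and $\delta=\operatorname{dist}(x,E)$. Then $E\subset B(x,2\delta)$ and $\operatorname{dist}(x,F\setminus E)>2\delta$. Hence $d(x)=\delta$ and $E=F\cap B(x,2d(x))$. So the necks are pairwise disjoint open subsets of $\Omega$.

Suppose that for each cluster we have an $A$-Lipschitz function $f_E:\mathbb R\to\mathbb R$ vanishing off $I_E$. We *glue* these by setting $f=f_E(\log d)$ on $\mathcal N_E$ and $f=0$ on the rest of $\mathbb R^N$. Then
$$|f(x)-f(y)|\le4A\frac{|x-y|}{d(x)}\qquad\text{if }x\in\Omega,\ |x-y|\le d(x)/2. \tag{2.1}$$
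Indeed, $\log d$ is $2/d(x)$-Lipschitz on the segment $[x,y]$, which settles the case where $x,y$ lie in one neck. Otherwise, if $x$ or $y$ lies in $\mathcal N_E$, the segment meets $\partial\mathcal N_E$, where $f_E(\log d)=0$. This bounds $|f(x)|$ and $|f(y)|$ separately.

The *depth* $\rho$ is obtained by gluing $\rho_E(t)=\operatorname{dist}(t,\mathbb R\setminus I_E)$. It satisfies
$$\rho\le\beta\le\rho+\log4\quad\text{in }\Omega. \tag{2.2}$$
For the first inequality, let $x\in\mathcal N_E$. Every nearest point $a$ lies in $E$, and every $b\in F$ has $|b-a|\le r_E$ or $|b-a|\ge R_E$.

For the second, suppose $\beta=\beta(x)>\log4$. Take a nearest point $a$ and let $E=F\cap\overline B(a,e^{-\beta}d(x))$. Then $r_E\le2e^{-\beta}d(x)$ and $R_E\ge(e^\beta-e^{-\beta})d(x)\ge\frac34e^\beta d(x)$. So $E$ is a cluster, $x\in\mathcal N_E$, and $\rho(x)\ge\beta-\log4$.

## 3. The main estimate

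Let $\Gamma=[\alpha-\frac\alpha{2p},\alpha+\frac\alpha{2p}]$. In each setting we shall define smooth functions $\Lambda_0,\Lambda_1,\Lambda_2$ on $\Gamma$, depending only on $N,p,\sigma$; see (4.4) and (5.1). They satisfy
$$\Lambda_0(\alpha)=H_0,\quad\Lambda_0'(\alpha)=0,\quad\Lambda_0''(\alpha)=-\tfrac12p^2\kappa,\quad\Lambda_1(\alpha)=-\kappa. \tag{3.1}$$
Define $c_1,c_2,c_3$ by $\kappa c_1=\frac4{3p^3}\Lambda_0'''(\alpha)$, $\kappa c_2=\frac2p\Lambda_1'(\alpha)$ and $\kappa c_3=\Lambda_2(\alpha)$. Set
$$\mathcal R[z]=-z'-z^2+c_1z^3+c_2zz'+c_3z''.$$

**Proposition 3.** There are $c_*,K_0>0$, depending only on $N,p,\sigma$, with the following property. Let $K\ge K_0$, and for each cluster let $z_E\in C^3(I_E)$ satisfy
$$|z_E|\le\frac9{8(K+\rho_E)},\qquad|z_E^{(j)}|\le\frac{30}{(K+\rho_E)^{j+1}}\quad(j=1,2,3). \tag{3.2}$$
Put $\mathcal R=\mathcal R[z_E](\log d)$ on $\mathcal N_E$ and $\mathcal R=0$ off the necks. Then for all $u\in C_c^\infty(\Omega)$,
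$$\mathcal E[u]\ge\int_\Omega\Big(H_0+\kappa\mathcal R+\frac{c_*}{(1+\rho)^{7/2}}\Big)\frac{|u|^p}{d^\sigma}\,dx.$$

The proof begins in the same way in both settings. Let $0<\varepsilon<1$ and $K\ge1/\varepsilon$. On $I_E$ define
$$\eta_E(t)=\varepsilon\big[(t-t_-)^{-5/2}-(t_+-t)^{-5/2}\big],\qquad\zeta_E=\min(1,\rho_E)^4\,(z_E+\eta_E).$$
A term with an infinite endpoint is zero. Extend $\zeta_E$ by zero. Direct differentiation shows that $\zeta_E$ is bounded by $C\varepsilon$ and is $C\varepsilon$-Lipschitz on $\mathbb R$.

Let $\zeta$ be the glued function. We always take $\varepsilon$ so small that $|\zeta|\le\alpha/4$. By (2.1) and (3.2), for $x\in\Omega$ and $y\in\mathbb R^N$,
$$|\zeta(x)-\zeta(y)|\le C\varepsilon\min\Big(1,\frac{|x-y|}{d(x)}\Big),\qquad|\zeta|+|\mathcal R|\le C\varepsilon. \tag{3.3}$$

At a point $t$ with $\rho=\rho_E(t)\ge4$, write
$$n_j=(K+\rho)^{-j-1}+\varepsilon\rho^{-j-5/2},\qquad\mathfrak e=(K+\rho)^{-4}+\varepsilon\rho^{-9/2}.$$
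Then, for $0\le j\le 3$,
$$\sup_{|h|\le\rho/2}|\zeta_E^{(j)}(t+h)|\le Cn_j,\qquad n_0^4+n_0^2n_1+n_0n_2+n_1^2+n_3\le C\mathfrak e. \tag{3.4}$$

**Lemma 4.** For each $C_0\ge0$ there is $L\ge4$, independent of $\varepsilon,K,\Omega$, with the following property. If $K$ is large enough in terms of $\varepsilon$ and $C_0$, and $\rho=\rho_E(t)\ge L$, then at $t$, with $\gamma=\alpha+2\zeta_E/p$,
$$\Lambda_0(\gamma)+\Lambda_1(\gamma)\zeta_E'+\Lambda_2(\gamma)\zeta_E''-C_0\mathfrak e\ \ge\ H_0+\kappa\mathcal R[z_E]+\frac\kappa8\varepsilon\rho^{-7/2}.$$

*Proof.* Drop the index $E$. By Taylor's formula, (3.1) and (3.4), the first three terms sum to $H_0+\kappa\mathcal R[\zeta]+O(\mathfrak e)$. Near $t$ we have $\zeta=z+\eta$, so
$$\mathcal R[\zeta]=\mathcal R[z]-\eta'-2z\eta+O(\varepsilon\rho^{-9/2}).$$
Now $-\eta'\ge\frac52\varepsilon\rho^{-7/2}$ and $|2z\eta|\le\frac94\varepsilon\rho^{-7/2}$. Hence the left side is at least
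$$H_0+\kappa\mathcal R[z]+\tfrac\kappa4\varepsilon\rho^{-7/2}-(C+C_0)\mathfrak e .$$
Finally, $\mathfrak e\le(K^{-1/2}+\varepsilon/L)\rho^{-7/2}$. Choose $L$ large and then $K$ large. ∎

The parameters are always fixed in the order $L$, $\varepsilon$, $K_0$.

## 4. Proof of Proposition 3 in (Frac)

### The radial kernel

Let $k(h)=e^{Nh}\Phi(e^h)$. For $|x|=1$,
$$\int_{\mathbb R^N} \frac{f(\log|y|)}{|x-y|^{N+\sigma}}dy=\int_{\mathbb R}f(h)k(h)\,dh .$$
From the definition, $k(-h)=e^{p\alpha h}k(h)$. Also $k(h)\le C|h|^{-1-\sigma}$ for $|h|\le1$, and $k(h)\le C\min(e^{Nh},e^{-\sigma h})$ for $|h|\ge1$. The symmetry gives
$$H_0=\int_{\mathbb R}|1-e^{\alpha h}|^pk\,dh,\qquad\kappa=\frac{2(p-1)}p\int_{\mathbb R}e^{\alpha h}|1-e^{\alpha h}|^{p-2}h^2k\,dh. \tag{4.1}$$

For $\gamma\in\Gamma$ let $G(\gamma,h)=J(1-e^{\gamma h})$, with $G(\gamma,-\infty)=1$. It is strictly decreasing in $h$. Since $(p-1)\gamma\le p\alpha-\alpha/2<\sigma-N$, for every $j\ge0$ we have
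$$|\partial_\gamma^jG|\le C_j|h|^{p-1}\quad(|h|\le1),\qquad|\partial^j_\gamma G|\,k\le C_je^{-|h|/2}\quad(|h|\ge1). \tag{4.2}$$
The truncation $G_\delta=G\,\mathbf 1_{\{|h|>\delta\}}$ is nonincreasing in $h$. Pairing $h$ with $-h$ gives
$$\Lambda_0^\delta(\gamma):=2\int_{\mathbb R}G_\delta(\gamma,h)k\,dh=2\int_{-\infty}^{-\delta}(1-e^{\gamma h})^{p-1}\big(1-e^{(p\alpha-(p-1)\gamma)h}\big)k\,dh\ \ge0. \tag{4.3}$$
Define
$$\Lambda_0=\lim_{\delta\to0}\Lambda_0^\delta,\qquad\Lambda_j(\gamma)=\frac2{p\,j!}\int_{\mathbb R}\partial_\gamma G(\gamma,h)\,h^jk(h)\,dh\quad(j=1,2). \tag{4.4}$$
The last integrands in (4.3) and (4.4), and all their $\gamma$-derivatives, are $O(|h|^{p-1-\sigma})$ at $0$ and decay exponentially. As $p>\sigma$, the three functions are smooth.

We check (3.1). Put $\psi(\gamma)=\log(1-e^{\gamma h})$ for $h<0$. At $\gamma=\alpha+q$, the factor of $k$ in the last integral of (4.3) has logarithm
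$$(p-1)\psi(\alpha+q)+\psi(\alpha-(p-1)q)=p\psi(\alpha)+\tfrac12p(p-1)\psi''(\alpha)q^2+o(q^2).$$
Here $\psi''(\alpha)=-h^2e^{\alpha h}(1-e^{\alpha h})^{-2}$. This gives the three identities for $\Lambda_0$. The identity $\Lambda_1(\alpha)=-\kappa$ follows from (4.1).

### A Picone inequality with variable exponent

For real $A,B$ and $\theta>0$,
$$|A-B|^p\ge J(1-\theta)|A|^p+J(1-1/\theta)|B|^p .$$
For $\theta<1$ this is the convexity inequality $|A|^p\le(1-\theta)^{1-p}|A-B|^p+\theta^{1-p}|B|^p$. The case $\theta>1$ is symmetric.

Apply it with $A=u(x)$, $B=u(y)$ and
$$\theta=\Big(\frac{d(y)}{d(x)}\Big)^{\gamma(x,y)},\qquad\gamma(x,y)=\alpha+\frac{\zeta(x)+\zeta(y)}p\in\Gamma .$$
Exchanging $x$ and $y$ replaces $\theta$ by $1/\theta$. If $y\in F$, use instead the identity $|u(x)-u(y)|^p=G(\gamma,-\infty)|u(x)|^p$, and likewise if $x\in F$. Integrating over the pairs with $|\log(d(y)/d(x))|>\delta$ gives
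$$\mathcal E[u]\ge\int_\Omega P_\delta\frac{|u|^p}{d^\sigma}dx,\qquad P_\delta(x)=2d(x)^\sigma\int_{\mathbb R^N} G_\delta\Big(\gamma(x,y),\log\frac{d(y)}{d(x)}\Big)\frac{dy}{|x-y|^{N+\sigma}} .$$
All integrals converge absolutely. Indeed, for $x\in\operatorname{supp}u$ these pairs satisfy $|x-y|\ge(1-e^{-\delta})d(x)$ and $|G|\le C_u(1+|y|)^{\sigma-N}$.

Fix $x\in\Omega$ and any nearest point $a\in F$. The construction is invariant under similarities, which only translate the variable $t$. So assume $a=0$ and $|x|=d(x)=1$. Write $h=\log|y|$, $\gamma_y=\gamma(x,y)$ and $\gamma_x=\gamma(x,x)$. Then $P_\delta(x)=\Lambda_0^\delta(\gamma_x)+T_\delta+W_\delta$, where
$$T_\delta=2\int\frac{G_\delta(\gamma_y,h)-G_\delta(\gamma_x,h)}{|x-y|^{N+\sigma}}dy,\qquad W_\delta=2\int\frac{G_\delta(\gamma_y,\log d(y))-G_\delta(\gamma_y,h)}{|x-y|^{N+\sigma}}dy .$$
Let $T,W$ be the same integrals with $G$ in place of $G_\delta$. The integrand of $W_\delta$ is nonnegative, because $d(y)\le|y|$. By (4.2) and $p>\sigma$,
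$$\int\sup_{\gamma\in\Gamma}|\partial_\gamma G(\gamma,h)|\,\frac{\min(1,|x-y|)}{|x-y|^{N+\sigma}}\,dy\le C. \tag{4.5}$$
Together with (3.3), this gives $|T_\delta|\le C\varepsilon$ and $T_\delta\to T$. In particular, $P_\delta\ge-C$ on $\Omega$. Put $P=\liminf_nP_{1/n}$. Two applications of Fatou's lemma yield
$$\mathcal E[u]\ge\int_\Omega P\frac{|u|^p}{d^\sigma}dx,\qquad P(x)\ge\Lambda_0(\gamma_x)+T+W,\qquad W\ge0. \tag{4.6}$$

### Deep points

Let $x\in\mathcal N_E$ and $\rho=\rho(x)\ge4$. Then $0\in E$, $r_E\le e^{-\rho}$ and $R_E\ge3e^\rho$. If $|h|\le\rho/2$, then $y\in\mathcal N_E$ and $0\le|y|-d(y)\le r_E$.

For $b\in E$, the function $y\mapsto|y|-|y-b|$ is nonpositive at $x$. Its gradient has norm at most $2|b|/|y|\le4r_E$ on $B(x,1/2)$. Hence $|y|-d(y)\le4r_E|x-y|$ on that ball. Combining the two bounds,
$$0\le h-\log d(y)\le Ce^{-\rho/2}\min(1,|x-y|)\qquad(|h|\le\rho/2).$$
By (4.5), replacing $\zeta(y)=\zeta_E(\log d(y))$ by $\zeta_E(h)$ in this region changes $T$ by $O(\varepsilon e^{-\rho/2})$. By (4.2), the region $|h|>\rho/2$ contributes $O(\varepsilon e^{-\rho/4})$. Thus
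$$T=2\int_{|h|\le\rho/2}\Big[G\Big(\gamma_x+\frac{\zeta_E(h)-\zeta_E(0)}p,h\Big)-G(\gamma_x,h)\Big]k\,dh+O(\mathfrak e).$$
By Taylor's formula and (3.4), the bracket equals
$$\frac1p\partial_\gamma G(\gamma_x,h)\Big(\zeta_E'(0)h+\frac12\zeta_E''(0)h^2+O(n_3|h|^3)\Big)+O\Big(n_1^2h^2\sup_\Gamma|\partial_\gamma^2G(\cdot,h)|\Big).$$
Integrate, using (4.2) and (3.4). Extending the two main integrals to $\mathbb R$ costs $O(\varepsilon e^{-\rho/5})$, since $n_1,n_2\le C\varepsilon$. We obtain
$$T=\Lambda_1(\gamma_x)\zeta_E'(0)+\Lambda_2(\gamma_x)\zeta_E''(0)+O(\mathfrak e).$$
By (4.6) and Lemma 4, there is $L=L(N,p,\sigma)$ such that, for $K\ge K_0(\varepsilon)$,
$$P\ge H_0+\kappa\mathcal R+\tfrac\kappa8\varepsilon\rho^{-7/2}\quad\text{on }\{\rho\ge L\}. \tag{4.7}$$

### Shallow points

Let $\rho(x)\le L$. By (2.2), we can choose the nearest point $a=0$ and a point $b\in F$ so that $|\log|b||\le L+2$.

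On $B(b,|b|/4)$ we have $d(y)\le|y|/3$, $|h|\le L+3$ and $|x-y|\le C_L$. By compactness, $G(\gamma,h-\log3)-G(\gamma,h)$ has a positive minimum over $\gamma\in\Gamma$, $|h|\le L+3$. Integrating over this ball alone gives $W\ge c_L>0$. Hence (4.6) and (3.3) give
$$P\ge H_0+\kappa\mathcal R+c_L-C\varepsilon\quad\text{on }\{\rho\le L\}.$$
Fix $\varepsilon$ with $c_L-C\varepsilon\ge\kappa\varepsilon/8$. With (4.7), this proves Proposition 3 with $c_*=\kappa\varepsilon/8$. ∎

## 5. Proof of Proposition 3 in (Loc)

Here we take
$$\Lambda_0(\gamma)=p\alpha\gamma^{p-1}-(p-1)\gamma^p,\qquad\Lambda_1(\gamma)=-\tfrac{2(p-1)}p\gamma^{p-2},\qquad\Lambda_2=0. \tag{5.1}$$
These satisfy (3.1).

We use Asplund's classical observation that
$$\varphi(x)=\tfrac12(|x|^2-d(x)^2)=\sup_{a\in F}\big(x\cdot a-\tfrac12|a|^2\big)$$
is convex. Its gradient $\Pi=x-d\nabla d$ is, almost everywhere, the nearest point of $F$. Hence $\Pi\in BV_{\rm loc}$, and $\mu=\Delta\varphi=N-\operatorname{div}(d\nabla d)$ is a nonnegative measure with $|D\Pi|\le\mu$. This measure plays the role of $W$.

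**Lemma 5.** For each $L\ge0$ there are $L'$ and $C_L$, depending only on $L$ and $N$, such that every Lipschitz $g\ge0$ with compact support in $\Omega$ satisfies
$$\int_{\{\rho\le L\}}\frac g{d^N}\,dx\le C_L\Big(\int_\Omega\frac g{d^N}\,d\mu+\int_{\{\rho\le L'\}}\frac{|\nabla g|}{d^{N-1}}\,dx\Big).$$

*Proof.* Put $\lambda=e^{-L-3}$ and $r=\lambda/64$. Fix $x\in\Omega$ with $\rho(x)\le L+1$. By (2.2), after a similarity we have $0,b\in F$, $|x|=d(x)=1$ and $\lambda\le|b|\le1/\lambda$.

Since $N\ge2$, a path of length at most $C_L$ joins $x$ to $b$ within $\{\lambda\le|y|\le1/\lambda\}$. Stop it at the first point $x_1$ with $d(x_1)=\lambda/4$. Precede it by the segment from $x_0=\lambda x/16$ to $x$. Along the resulting path, $d\ge\lambda/16$.

Choose a chain of at most $C_L$ balls of radius $r$, centred on the path, with consecutive centres at most $r$ apart. Include $B_0=B(x_0,r)$, $B=B(x,r)$ and $B_1=B(x_1,r)$. On their union $O$ we have $\lambda/32\le d(y)\le|y|\le2/\lambda$. By (2.1), we also have $\rho\le L'$ on $O$ for some $L'=L'(L)$.

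Poincaré's inequality shows that the averages of any $f\in BV(O)$ on two of these balls differ by at most $C_L|Df|(O)$. Put $Z=\int_Og\,d\mu+\int_O|\nabla g|$. Since $|\Pi(y)|\le2|y|$ and $|D\Pi|\le\mu$, both $g$ and $g|\Pi|$ have variation at most $C_LZ$ on $O$.

We have $|\Pi|\le\lambda/4$ on $B_0$, and $|\Pi(y)|\ge|y|-d(y)\ge\lambda/2$ on $B_1$. Writing $g_B$ for averages, we get
$$\tfrac\lambda2g_{B_1}-\tfrac\lambda4g_{B_0}\le C_LZ,\qquad|g_{B_i}-g_B|\le C_LZ\quad(i=0,1).$$
Therefore $g_B\le C_LZ$.

Undoing the similarity gives $g_{B(x,rd(x))}\le C_L\nu(O_x)$, where
$$\nu=g\,d^{-N}\mu+\mathbf 1_{\{\rho\le L'\}}|\nabla g|\,d^{1-N}dy,\qquad O_x=\Big\{y:\ |y-x|\le C_Ld(x),\ C_L^{-1}\le \frac{d(y)}{d(x)}\le C_L\Big\}.$$
Integrate against $d(x)^{-N}dx$ over $\Omega\cap\{\rho\le L+1\}$ and use Fubini's theorem. The right side is at most $C_L\nu(\Omega)$. If $\rho(y)\le L$ and $|x-y|<rd(y)/2$, then $\rho(x)\le L+1$ and $y\in B(x,rd(x))$. So the left side is at least $c_L\int_{\{\rho\le L\}}g\,d^{-N}$. ∎

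Now put $\gamma=\alpha+2\zeta/p$, $X=d\nabla u$, $Y=\gamma u\nabla d$, $g=|u|^pd^{N-\sigma}$, and
$$\mathcal D=|X|^p-|Y|^p-p|Y|^{p-2}Y\cdot(X-Y)\ge0 .$$
Testing $\operatorname{div}(d\nabla d)=N-\mu$ with $\gamma^{p-1}|u|^pd^{-\sigma}$ gives the identity
$$\mathcal E[u]=\int_\Omega P\frac{|u|^p}{d^\sigma}dx+Q,$$
where
$$P=\Lambda_0(\gamma)+\Lambda_1(\gamma)\,d\,\nabla d\cdot\nabla\zeta,\qquad Q=\int_\Omega\frac{\mathcal D}{d^\sigma}dx+\int_\Omega\gamma^{p-1}\frac g{d^N}d\mu .$$
By (3.3), $P\ge H_0+\kappa\mathcal R-C\varepsilon$ a.e. Where $\rho\ge4$ we have $d\,\nabla d\cdot\nabla\zeta=\zeta_E'(\log d)$ a.e. So Lemma 4 gives (4.7) for this $P$, with some $L=L(N,p,\sigma)$.

For $Y\neq0$ one has $\mathcal D\ge c\min(|Y|^{p-2}|X-Y|^2,\ |Y|^{p-1}|X-Y|)$. To see this, normalize $|Y|=1$, use the Hessian of $|\cdot|^p$ on $B(Y,1/2)$, and use convexity along rays outside that ball. Hence
$$|Y|^{p-1}|X-Y|\le\tau|Y|^p+C\tau^{-1}\mathcal D\qquad(0<\tau\le1).$$
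Since $d\,\nabla g=p\,d^{N-\sigma}J(u)(X-Y)+2\zeta g\nabla d$, for $\varepsilon\le\tau\le1$ we obtain
$$d^{1-N}|\nabla g|\le C\big(\tau^{-1}\mathcal D+\tau|u|^p\big)d^{-\sigma}.$$
Insert this in Lemma 5 with $\tau=\varepsilon^{2/3}$. The result is
$$Q\ge\int_\Omega\Big(c_L\varepsilon^{2/3}\mathbf 1_{\{\rho\le L\}}-\varepsilon^{4/3}\mathbf 1_{\{\rho\le L'\}}\Big)\frac{|u|^p}{d^\sigma}dx .$$
Fix $\varepsilon$ so small that
$$c_L\varepsilon^{2/3}-C\varepsilon-\varepsilon^{4/3}\ge\tfrac\kappa{16}\varepsilon\qquad\text{and}\qquad\varepsilon^{4/3}\le\tfrac\kappa{16}\varepsilon (L')^{-7/2}.$$
Proposition 3 follows with $c_*=\kappa\varepsilon/16$. ∎

## 6. The lower bounds

In both applications $K$ is large in terms of $N,p,\sigma$ only. Recall that $c_*$ does not depend on $K$.

**Theorem 2.** On $I_E$ let $U=(K+t-t_-)^{-1}$, $V=(K+t_+-t)^{-1}$ and $z_E=\frac12(U-V)$. Then (3.2) holds, and $-z_E'-z_E^2=\frac14(U+V)^2$. For large $K$,
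$$\mathcal R[z_E]\ge\frac1{4(K+\rho_E)^2}-\frac C{(K+\rho_E)^3}\ge\frac1{4(2K+\rho_E)^2}.$$
Off the necks we have $\rho=0$, and $c_*\ge\kappa/(16K^2)$ for large $K$. Proposition 3 and $\rho\le\beta$ give the inequality, with $2K$ in place of $K$.

**Theorem 1.** If $M=\infty$, use Theorem 2. Otherwise every $I_E$ is bounded. On $I_E$ put
$$\omega=\frac\pi{|I_E|+2K},\qquad\vartheta=\omega(K+t-t_-),\qquad z_0=\omega\cot\vartheta,\qquad m=\frac\omega{\sin\vartheta}.$$
Since $\min(\vartheta,\pi-\vartheta)=\omega(K+\rho_E)$,
$$|z_0|\le\frac1{K+\rho_E}\le m\le\frac\pi{2(K+\rho_E)}.$$
Moreover $z_0'=-m^2$, $m'=-mz_0$ and $m^2=z_0^2+\omega^2$. With $c_4=c_1-c_2+2c_3$, it follows that
$$\mathcal R[z_0]=\omega^2+c_4m^2z_0-c_1\omega^2z_0 .$$

The operator $\xi\mapsto-\xi'-2z_0\xi$ sends $m^2\log m$ to $m^2z_0$, and sends $\omega^2$ to $-2\omega^2z_0$. We therefore take
$$z_E=z_0+\xi,\qquad\xi=-c_4m^2\log m-\tfrac12c_1\omega^2 .$$
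For $0\le j\le3$ we have $|\xi^{(j)}|\le Cm^{j+2}|\log m|$. For $1\le j\le3$ we have $|z_0^{(j)}|\le23(K+\rho_E)^{-j-1}$. So (3.2) holds for large $K$.

The cubic terms cancel, leaving
$$\mathcal R[z_E]=\omega^2+O(m^4\log^2m).$$
For large $K$, $\kappa$ times this error is at most $c_*(1+\rho_E)^{-7/2}$ in absolute value. Also $\omega\ge\pi/(M+2K)$. Off the necks we use $c_*\ge\pi^2\kappa/(2K)^2$. Proposition 3 now gives
$$H(\Omega)\ge H_0+\frac{\pi^2\kappa}{(M+2K)^2}.\qquad∎$$

## 7. The upper bound and sharpness

Lipschitz functions with compact support in $\Omega$ are admissible test functions, by mollification.

**Lemma 6.** Suppose $0\in F$ and $\{e^{-1}<|x|<e^{\ell+1}\}\subset\Omega$. Let $w$ be positive on $(0,\ell)$ and zero elsewhere, with $w(\ell-t)=w(t)$ and $w^{2/(p+4)}$ Lipschitz. Put $v=w^{2/p}$ and $u(x)=|x|^\alpha v(\log|x|)$. Then $\int|u|^pd^{-\sigma}\ge|\mathbb S^{N-1}|\int w^2$, and
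$$\frac{\mathcal E[u]}{|\mathbb S^{N-1}|}\le H_0\int w^2+\kappa\int (w')^2+C\mathcal S[w],$$
where
$$\mathcal S[w]=\int_0^\ell w^2\Big(\Big|\frac{w'}w\Big|^4+\Big|\frac{w'}w\Big|^{p+4}+e^{-t}\Big)dt .$$

*Proof.* The first claim follows from $d(x)\le|x|$. For the second we use
$$\Psi(\tau):=\tfrac12\big(|1+\tau|^p+|1-\tau|^p\big)=1+\tfrac12p(p-1)\tau^2+O(\tau^4+|\tau|^{p+4}),\qquad\tau\in\mathbb R. \tag{7.1}$$

*(Loc).* On $\operatorname{supp}u$ we have $|x|-e^{-1}\le d\le|x|$. So $d^{p-\sigma}\le|x|^{p-\sigma}(1+Ce^{-t})$, where $t=\log|x|$. The term $Ce^{-t}$ contributes at most $C\mathcal S[w]$. By symmetry, the main term is
$$\int|\alpha v+v'|^pdt=\alpha^p\int_0^\ell w^2\,\Psi\Big(\frac{2w'}{p\alpha w}\Big)dt .$$
Now apply (7.1).

*(Frac).* Write $A=v(t)$, $B=v(t+h)$ and $\theta=e^{\alpha h}$. Then
$$\mathcal E[u]=|\mathbb S^{N-1}|\iint|A-\theta B|^pk(h)\,dt\,dh .$$
The substitution $t\mapsto\ell-t-h$ exchanges $A$ and $B$, so we may symmetrize the integrand. Write $A=\bar v(1+\tau)$ and $B=\bar v(1-\tau)$ with $|\tau|\le1$. Put $\lambda=\frac{1+\theta}{1-\theta}$, so that $|\lambda|\ge1$. Then
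$$\tfrac12\big(|A-\theta B|^p+|B-\theta A|^p\big)=|1-\theta|^p\,\frac{A^p+B^p}2+|1-\theta|^p\bar v^p\big(\Psi(\lambda\tau)-\Psi(\tau)\big).$$
For $n\in\{4,p+4\}$ we have
$$\lambda^2-1=\frac{4\theta}{(1-\theta)^2},\qquad(A^{p/2}-B^{p/2})^2=\bar v^p\big(p^2\tau^2+O(\tau^4)\big),\qquad\bar v^p|\tau|^n\le C|A^{p/n}-B^{p/n}|^n .$$
By (7.1), the term containing $\Psi$ is therefore at most
$$\frac{2(p-1)}p\theta|1-\theta|^{p-2}\big(w(t+h)-w(t)\big)^2+C|1-\theta|^p\sum_{n\in\{4,p+4\}}|\lambda|^n\big|w^{2/n}(t+h)-w^{2/n}(t)\big|^n .$$
Integrate in $t$, using $\|f(\cdot+h)-f\|_{L^n}\le|h|\,\|f'\|_{L^n}$. Then integrate against $k(h)\,dh$. The main terms are given by (4.1). The error integrals in $h$ converge because $|\lambda h|\le C(1+|h|)$. ∎

For $\ell\ge4$ put $q(t)=\min(t,\ell-t)_+$ and $\chi=\min(1,q)^{p+4}$.

**Upper bound in Theorem 1.** Suppose $M\ge7$ and $4\le\ell<M-2$. After a similarity, Lemma 6 applies. Take $w=\chi\sin(\pi t/\ell)$. Then $w\le\pi\chi q/\ell$ and $|w'/w|\le C/q$, so
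$$\int w^2=\frac\ell2+O(\ell^{-2}),\qquad\int (w')^2=\frac{\pi^2}{2\ell}+O(\ell^{-2}),\qquad\mathcal S[w]=O(\ell^{-2}).$$
Also $\int w^2\ge\ell/4$. Hence
$$H(\Omega)\le H_0+\pi^2\kappa\,\ell^{-2}+C\ell^{-3}.$$
Letting $\ell\uparrow M-2$ gives the claimed bound, after enlarging $C$. This includes the case $M=\infty$.

If $M<7$, a rescaled fixed bump function supported in some ball $B(x,d(x)/2)$ gives $H(\Omega)\le C$, which suffices. Theorem 1 is proved. ∎

**Sharpness in Theorem 2.** Suppose the inequality holds for all $\Omega$ with some $K$ and with a coefficient $A>0$ in place of $\kappa/4$. Take $\Omega=\{e^{-1}<|x|<e^{\ell+1}\}$. For $t=\log|x|\in[0,\ell]$, the choices $b=0$ and $b=e^{\ell+1}x/|x|$ show that $\beta(x)\le q(t)+2$.

Take $w=\chi\sqrt q$. Then
$$\mathcal S[w]=O(1),\qquad\int (w')^2=\tfrac12\log\ell+O(1),\qquad\int\frac{w^2}{(K+2+q)^2}=2\log\ell+O_K(1).$$
Lemma 6 and $d\le|x|$ give $2A\log\ell\le\frac\kappa2\log\ell+O_{A,K}(1)$. Letting $\ell\to\infty$ yields $A\le\kappa/4$. ∎
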